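\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newcommand{\R}{\mathsf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\one}{\mathsf{1}}
\newcommand{\Mf}{\mathcal{M}_{\mathrm f}}
\newcommand{\J}{\textup{(J$_\eta$)}}
\newcommand{\G}{\textup{(G$_\eta$)}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[H\"older continuity of superprocess states]
{A necessary and sufficient test for H\"older continuity of density states of
superprocesses with L\'evy motion and general branching mechanism}
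\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study, at a fixed time $t>0$, a superprocess $X$ in $\R^d$ with an arbitrary
L\'evy motion and a general branching mechanism of finite mean. For every
$\eta\ge0$, an explicit test decides whether $X_t$ has a bounded continuous
density of H\"older index $\eta$. If the test fails, regularity fails on every
open set of positive mass, provided the motion is symmetric, or its transition
densities satisfy a polynomial bound, or the branching is at least polynomially
strong. An example shows that this proviso cannot be dropped. For
$\alpha$-stable motion and branching with jump measure $\nu$, the test reads
$\int_0^1 r^{\alpha/(d+\eta)}\nu(dr)<\infty$, together with $\eta<(\alpha-d)/2$
if there is a quadratic term.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Background and purpose}

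Let $\xi$ be a L\'evy process in $\R^d$ with generator $\mathcal A$, and let
\begin{equation}
\Psi(v)=-av+cv^2+\int_0^\infty (e^{-vr}-1+vr)\,\nu(dr),\qquad v\ge0,
\end{equation}
where $a\in\R$, $c\ge0$ and $\int (r\wedge r^2)\,\nu(dr)<\infty$. The
$(\xi,\Psi)$-superprocess $X=\{X_t:t\ge0\}$ is the Markov process in the space
$\Mf$ of finite measures on $\R^d$ whose log-Laplace equation is
$\partial_t v=\mathcal Av-\Psi(v)$. We ask how regular the measure $X_t$ is at a
fixed time $t>0$.

One-dimensional super-Brownian motion with $\nu=0$ has a continuous density
(Konno and Shiga \cite{KS}, Reimers \cite{Re}). In the presence of jumps, the
case that has been studied is that of a symmetric $\alpha$-stable motion and
$\Psi(v)=-av+bv^{1+\beta}$ with $0<\beta<1$. Here a density exists if
$d<\alpha/\beta$ (Fleischmann \cite{Fl}). Mytnik and Perkins \cite{MP} showed for
$\alpha=2$ that it is continuous if $d=1$ and locally unbounded otherwise. The
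result closest to ours is Theorem~1.2 of Fleischmann, Mytnik and Wachtel
\cite{FMW}. It says that for $d=1$ and $\alpha>1+\beta$ the density is locally
H\"older continuous precisely of the indices $\eta<\frac{\alpha}{1+\beta}-1$, and
that in the remaining cases it is unbounded on each open set of positive mass.
Later work on this model concerns pointwise exponents and multifractal spectra
\cite{BM,FMW2,MW} and positivity of the density \cite{Hu}; see also the survey
\cite{MW2}. These papers use the scaling of both the motion and the branching.

General jump measures have been considered for the stochastic heat equation with
L\'evy white noise. Chong, Dalang and Humeau \cite{CDH} proved spatial continuity
if $\int_0^1r^p\nu(dr)<\infty$ for some $p<2/d$. For additive noise, Chong and
Kevei \cite{CK} observed that $\int_0^1 r^{2/d}\nu(dr)<\infty$ is necessary for
local boundedness. They obtained sufficiency for $d\ge3$, and under slightly
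stronger conditions for $d\le2$. The fractional Laplacian is treated by Shiozawa
and Wang \cite{SW}. For additive Gaussian noise and a general L\'evy generator,
see Foondun, Khoshnevisan and Nualart \cite{FKN} and Khoshnevisan and Sanz-Sol\'e
\cite{KSS}.

The \emph{purpose} of this paper is to replace the dichotomy and the optimal index
of \cite{FMW} by one \emph{necessary and sufficient} condition. It applies in
every dimension and to every index, the critical one included. No scaling,
doubling or regular variation is assumed of $\xi$ or $\Psi$.

\begin{convention}\label{conv}
We assume that $c>0$ or that $\nu$ has infinite mass. (Otherwise $X$ evolves
deterministically apart from finitely many jumps in each bounded time interval.)
Integrals, convolutions and volumes in frequency space refer to $(2\pi)^{-d}$
times Lebesgue measure.
\end{convention}

\subsection{Statement of results}

Write $\E e^{iz\cdot\xi_u}=e^{-u\chi(z)}$ and $\psi:=\operatorname{Re}\chi$. For
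$\eta\ge0$ define the following functions with values in $(0,\infty]$:
\begin{equation}
\begin{gathered}
g_\eta(u):=\int(1+|z|)^\eta e^{-u\psi(z)}\,dz,\qquad g:=g_0,\\
\Gamma(v):=\int_0^v g(u)\,du,\qquad
\Phi(v):=\int_0^\infty\sqrt{\Gamma(v\wedge e^{-x^2})}\,dx .
\end{gathered}
\end{equation}
For symmetric $\xi$, a finite $g(u)$ is the transition density at the origin. Put
$\bar\nu(r):=\nu((r,\infty))$. The test consists of a \emph{jump condition} and a
\emph{Gaussian condition}:
\begin{align}
&\int_0^1\bar\nu\bigl(1/g_\eta(u)\bigr)\,du<\infty; \tag{J$_\eta$}\\
&c=0\quad\text{or}\quad
\sup_{z\in\R^d}\,(1+|z|)^\eta\,\Phi\bigl(1/\psi(z)\bigr)<\infty .\tag{G$_\eta$}
\end{align}

For open $U\subseteq\R^d$, let $\|h\|_{0,U}$ be the essential supremum of $|h|$ on
$U$. If $\eta=k+\delta$ with an integer $k\ge0$ and $\delta\in(0,1]$, let
$\|h\|_{\eta,U}$ be the usual norm of $C^{k,\delta}(U)$. The norm of a measure is
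that of its density, and is $\infty$ if there is no density of finite norm. The
symbol $\|\cdot\|_q$, with a single index, denotes the $L^q(\R^d)$-norm.

\begin{theorem}[Dichotomy for every index]\label{T}
Fix $t>0$, $X_0=\mu\in\Mf$ and $\eta\ge0$.
\begin{enumerate}
\item[(a)] \textup{(Regularity)}. If \J{} and \G{} hold, then almost surely $X_t$
has a continuous density and $\|X_t\|_{\eta,\R^d}<\infty$.
\item[(b)] \textup{(Sharpness)}. If \J{} or \G{} fails, then almost surely
$\|X_t\|_{\eta,\R^d}=\infty$ unless $X_t=0$.
\item[(c)] \textup{(Irregularity everywhere)}. In the situation of \textup{(b)},
assume any one of the following:
\begin{enumerate}
\item[(L1)] $\xi$ is symmetric;
\item[(L2)] $g_\eta(u)\le u^{-p}$ for some $p>0$ and all small $u$;
\item[(L3)] $c>0$, or $\bar\nu(r)\ge r^{-1/p}$ for some $p>0$ and all small $r$.
\end{enumerate}
Then almost surely $\|X_t\|_{\eta,U}=\infty$ for all open sets $U$ with $X_t(U)>0$.
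\end{enumerate}
\end{theorem}

The case $\eta=0$ is the dichotomy between continuity and unboundedness. Absolute
continuity is not assumed in advance. The extra assumption in (c) cannot simply be
omitted.

\begin{proposition}[A continuous but unbounded density]\label{P.ex}
There are a L\'evy process in $\R$ and a branching mechanism for which
\textup{(J$_0$)} fails, although for all $t>0$ and $\mu\in\Mf$ the measure $X_t$
almost surely has a continuous density.
\end{proposition}

If $\psi(z)\asymp|z|^\alpha$ at infinity, then
$g_\eta(u)\asymp u^{-(d+\eta)/\alpha}$ at zero. Moreover $\Phi\equiv\infty$ for
$\alpha\le d$, and $\Phi(v)^2\asymp v^{1-d/\alpha}\log(1/v)$ at zero for
$\alpha>d$. Each part of the next corollary contains \cite[Theorem~1.2]{FMW}.

\begin{corollary}[Stable motion or stable branching]\label{C}
In the following two cases, the conclusion of Theorem~\ref{T}\textup{(a)} holds
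under the stated condition, and that of Theorem~\ref{T}\textup{(c)} holds otherwise.
\begin{enumerate}
\item[(a)] $\Psi$ is arbitrary and $\psi(z)\asymp|z|^\alpha$ at infinity,
$0<\alpha\le2$. The condition is
\[
\int_0^1 r^{\alpha/(d+\eta)}\,\nu(dr)<\infty,\qquad\text{and}\quad
\eta<\frac{\alpha-d}{2}\ \text{ if }c>0 .
\]
\item[(b)] $\xi$ is arbitrary and $\Psi(v)=-av+bv^{1+\beta}$, $b>0$, $0<\beta<1$.
The condition is $\int_0^1g_\eta(u)^{1+\beta}\,du<\infty$.
\end{enumerate}
\end{corollary}

\subsection{Some discussion}

By Corollary~\ref{C}, one-dimensional super-Brownian motion has a continuous
density for every $\Psi$. In the plane this is so if and only if $c=0$ and
$\int_0^1r\,\nu(dr)<\infty$. In contrast to \cite{FMW}, the critical index can be
attained. Take $d=1$, $c=0$, an $\alpha$-stable motion with $\alpha\ge1+\beta$,
and $\nu(dr)=r^{-2-\beta}\log^{-\vartheta}(1/r)\,dr$ near zero. Then the density is
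continuous of index $\frac{\alpha}{1+\beta}-1$ if and only if $\vartheta>1$. Also,
the leading term of $\Psi$ does not determine the index. For one-dimensional
Brownian motion and $\Psi(v)=v^2+v^{1+\beta}$, the critical index is
$\frac12\wedge\frac{1-\beta}{1+\beta}$.

Condition \J{} has a simple meaning. A jump of size $r$ at time $t-u$ creates, on
average, a bump at time $t$ of H\"older norm about $rg_\eta(u)$. So \J{} says that
only finitely many bumps have norm above one. The main point of part (a) is that
the remaining bumps cannot pile up, so that no entropy condition is needed for the
jumps. The main point of (b) and (c) is that the descendants of a jump may die
before time $t$, and one must find enough jumps for which this does not happen.

Several ideas are borrowed. That big jumps shortly before $t$ destroy regularity
is the idea of \cite{MP,FMW}. The function $\Phi$ is an integral of Fernique type,
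and the doubly exponential blocks used with it are classical for Gaussian
processes \cite{Fe}; compare also the criterion for continuity of local times
\cite{Ba,FKN}. The change of measure with a barrier in Section~\ref{S.G} is
modelled on an argument for Gaussian multiplicative chaos \cite{Be}.

\subsection{Martingale decomposition of $X$}

Let $\pi_u$ be the law of $\xi_u$ and $S_uf(y):=\int f(y+x)\,\pi_u(dx)$. Write
$|m|$ for the total mass of $m\in\Mf$, and $(\mathcal F_s)$ for the usual
filtration of $X$. The following facts are standard; see \cite{ER},
\cite[Section~6.1]{Daw} and \cite[Chapter~7]{Li}.

\begin{lemma}[Martingale decomposition]\label{L.mart}
The process $X$ is a c\`adl\`ag strong Markov process with the branching property
and without fixed times of discontinuity. Its jumps have the form $r\delta_y$, and
the point measure $N(ds,dy,dr)$ recording them has compensator
$ds\,X_s(dy)\,\nu(dr)$. Let $\tilde N$ be the compensated measure. There is a
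continuous orthogonal martingale measure $M^{\mathrm c}$ with intensity
$2c\,ds\,X_s(dy)$ such that, with $M:=M^{\mathrm c}+\int r\,\tilde N(\cdot,\cdot,dr)$,
\begin{equation}\label{green}
e^{-as}\la X_s,S_{t-s}f\ra=\la\mu,S_tf\ra+\int_0^s\!\!\int e^{-as'}S_{t-s'}f(y)\,M(ds',dy),
\qquad 0\le s\le t,
\end{equation}
for bounded continuous $f$. In particular, $\E X_s=e^{as}\mu*\pi_s$.
\end{lemma}

\subsection{Organization of the paper}

Section~\ref{S.tools} collects estimates for the motion and a pruned version of
\eqref{green}. Theorem~\ref{T}(a) is proved in Section~\ref{S.a}. Parts (b) and (c)
are proved in Sections~\ref{S.J} and~\ref{S.G}, which treat \J{} and \G{},
respectively. Section~\ref{S.ex} contains the example.

\section{Auxiliary tools}\label{S.tools}

The letter $C$ stands for positive constants that may vary. For a time $s<t$ we
call $u:=t-s$ its \emph{age}, and similarly $u':=t-s'$.

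\subsection{On the transition kernel of the L\'evy motion}

The function $\psi$ is even and continuous, and $\sqrt\psi$ is subadditive. Hence
\begin{equation}\label{sub}
\psi(z+w)\le2\psi(z)+2\psi(w),\qquad \psi(nz)\le n^2\psi(z),\qquad
\psi(z)\le C(1+|z|^2)
\end{equation}
for integers $n\ge1$. If $g(u)<\infty$, then $\pi_u$ has a continuous density
$p_u\le g(u)$, and $\|p_u\|_2^2=g(2u)$. Put
\[
V_\eta(\lambda):=\int_{\{\psi\le\lambda\}}(1+|z|)^\eta dz,\qquad
\sigma(r):=\sup\{u\in(0,1]:rg_\eta(u)>1\}.
\]
Then $V_\eta(n^2\lambda)\ge nV_\eta(\lambda)$ by \eqref{sub}, and by Fubini's theorem
\begin{equation}\label{fub}
g_\eta(u)=\int_0^\infty V_\eta(x/u)e^{-x}dx,\qquad
\int_0^1\bar\nu\bigl(1/g_\eta(u)\bigr)du=\int\sigma(r)\,\nu(dr).
\end{equation}

\begin{lemma}[Substitutes for scaling]\label{L.scal}\
\begin{enumerate}
\item[(a)] $g_\eta(u)\le2(v/u)^{1/2}g_\eta(v)$ for $v\le u$, and
$g(u)\ge C^{-1}u^{-1/2}$ for $u\le1$.
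\item[(b)] $\int h(|w|)e^{-v\psi(w)}dw\ge\frac12h(|z|)e^{-2v\psi(z)}g(2v)$ for all
$z$ and all nondecreasing $h\ge0$.
\item[(c)] $g_{2\eta}(6v)\le4g_\eta(v)^2/g(2v)$ if $g_\eta(v)<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The substitution $z\mapsto2z$ and \eqref{sub} give
$g_\eta(v)\ge2^dg_\eta(4v)$. Iterate this. The lower bound follows from the last
inequality in \eqref{sub}.

(b) After a shift by $z$, the integral is at least
$e^{-2v\psi(z)}\int h(|z+w|)e^{-2v\psi(w)}dw$. Now use that $\psi$ is even and
$|z+w|\vee|z-w|\ge|z|$.

(c) By (b), $(1+|z|)^\eta e^{-2v\psi(z)}\le2g_\eta(v)/g(2v)$. Square this and
integrate against $e^{-2v\psi(z)}dz$.
\end{proof}

Fix an even Schwartz function $\varphi$ with $0\le\hat\varphi\le1$,
$\hat\varphi(z)=1$ for $|z|\le1$ and $\hat\varphi(z)=0$ for $|z|\ge2$. For $R\ge1$
consider the signed measure $\ell_R:=\delta_0-R^d\varphi(Rx)\,dx$. We use three
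standard facts on H\"older spaces \cite{Tr}. First,
\begin{equation}\label{jack}
\|\ell_R*h\|_\infty\le CR^{-\eta}\|h\|_{\eta,\R^d}.
\end{equation}
Second, if $\eta$ is not an integer, $h$ is bounded and
$\|\ell_{2^k}*h\|_\infty=O(2^{-k\eta})$, then $\|h\|_{\eta,\R^d}<\infty$. Third,
for such $\eta$ the same conclusion holds if $(1-\Delta)^{\eta/2}h$ is bounded.

If $\Gamma(1)<\infty$, then $\psi(z)\to\infty$ as $|z|\to\infty$ by the
Riemann--Lebesgue lemma. Thus
\[
v(R):=\max_{|z|\ge R}1/\psi(z)\longrightarrow0\qquad\text{as }R\to\infty,
\]
and for $c>0$ condition \G{} is equivalent to $\Phi(v(R))=O(R^{-\eta})$.

\begin{lemma}[On the Gaussian condition]\label{L.Phi}
Let $\Gamma(1)<\infty$.
\begin{enumerate}
\item[(a)] For $v\le e^{-2}$ put $v_i:=v^{2^i}$ and $L_i:=\log(1/v_i)$. Then
$\Phi(v)\ge\sqrt{L_0\Gamma(v)}$, and
$\Phi(v)\asymp\sum_{i\ge0}\sqrt{L_i\Gamma(v_i)}$ with absolute constants.
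\item[(b)] We have $\|\ell_R*p_u\|_\infty\le\int_{|z|\ge R}e^{-u\psi}dz$ and
$\int_{|z|\ge R}dz/\psi\le2\Gamma(v(R))$. Moreover,
$\|\ell_R*p_u\|_2^2\ge C^{-1}g(4u)$ for $u\le v(R)$.
\item[(c)] If $c>0$ and \G{} holds, then $V_\eta(\lambda)=o(\lambda)$ as
$\lambda\to\infty$.
\end{enumerate}
\end{lemma}

Note that $c>0$ and \G{} together imply $\Gamma(1)<\infty$.

\begin{proof}
(a) Split the integral defining $\Phi$ at the points $\sqrt{L_i}=2^{i/2}\sqrt{L_0}$.

(b) The first bound is Fourier inversion. The second follows from
$\Gamma(v)=\int(1-e^{-v\psi})\psi^{-1}dz$. For the third, let $z_0$ attain the
maximum in $v(R)$. Then $\psi(2z_0)\le4/v(R)$, and Lemma~\ref{L.scal}(b) with
$z=2z_0$ gives $\int_{|w|\ge2R}e^{-2u\psi}dw\ge\frac12e^{-16}g(4u)$.

(c) For large $\lambda$ we have
$(1+|z|)^\eta\le C/\Phi(1/\lambda)\le C\Gamma(1/\lambda)^{-1/2}$ on
$\{\psi\le\lambda\}$, while $V_0(\lambda)\le eg(1/\lambda)\le e\lambda\Gamma(1/\lambda)$.
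\end{proof}

\subsection{Removing big jumps}

Let $\mathcal B\subseteq(0,t]\times(0,\infty)$ be a Borel set of pairs (age, size),
called \emph{big}. Assume that it contains all pairs with $r>1$ and has finite
$du\,\nu(dr)$-measure. Let $T$ be the time of the first big jump, with $T=\infty$
if there is none. Put
\begin{align*}
B(s)&:=-as+\int_0^s\!\!\int\one_{\mathcal B}(u',r)\,r\,\nu(dr)\,ds',\\
\bar M(ds,dy)&:=e^{B(s)}\one_{\{s\le T\}}\Bigl(M^{\mathrm c}(ds,dy)
+\int\one_{\mathcal B^{\mathrm c}}(u,r)\,r\,\tilde N(ds,dy,dr)\Bigr).
\end{align*}

\begin{lemma}[Pruned representation]
For $s\le t$ and bounded continuous $f$, almost surely on $\{s<T\}$,
\begin{equation}\label{prune}
e^{B(s)}\la X_s,f\ra=\la\mu,S_sf\ra+\int_0^s\!\!\int S_{s-s'}f(y)\,\bar M(ds',dy).
\end{equation}
\end{lemma}

\begin{proof}
Let $A_{s'}:=\la X_{s'},S_{s-s'}f\ra$. Before $T$, the big jumps enter
\eqref{green} only through their compensator. Hence
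$dA_{s'}=-A_{s'}\,dB(s')+e^{-B(s')}\int S_{s-s'}f(y)\,\bar M(ds',dy)$ on $[0,T)$.
Integrate by parts.
\end{proof}

\section{H\"older continuity: Proof of Theorem~\ref{T}(a)}\label{S.a}

Assume \J{} and \G. Then $g_\eta$ is finite. This follows from \J{} if $\nu$ is
infinite, and from Lemma~\ref{L.Phi}(c) and \eqref{fub} if $c>0$.

Call $(u,r)$ big if $r>1$ or $u\le32\sigma(r)$, and \emph{small} otherwise. By
\eqref{fub}, almost surely there are only finitely many big jumps. Apply the Markov
property at rational times close to $t$. It then suffices to prove the assertion
for $t\le e^{-2}$ and on the event $\{T=\infty\}$.

For a small pair put $\gamma:=\sigma(r)/u$. Since $rg_\eta(\sigma(r))=1$,
Lemma~\ref{L.scal}(a), and Lemma~\ref{L.scal}(c) with $v=u/32$ and $v=\sigma(r)$, give
\begin{equation}\label{small}
rg_\eta(u/32)\le1\wedge C\gamma^{1/2},\qquad
r^2g_{2\eta}(u/2)\le\frac{C\gamma}{g(u/16)},\qquad
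r^2g_{2\eta}(u/2)\le\frac{4}{g(2\sigma(r))}.
\end{equation}

Let $D$ be the identity, or $(1-\Delta)^{\eta/2}$, or a partial derivative of order
at most $\eta$. Put $f_u:=Dp_u$. Then $|\hat f_u|\le(1+|z|)^\eta e^{-u\psi}$ and
$f_{u+v}=p_v*f_u$, so
\begin{equation}\label{f}
\|f_u\|_\infty\le g_\eta(u),\qquad \|f_u\|_2^2\le g_{2\eta}(2u),\qquad
f_{u+v}^2\le p_v*f_u^2 .
\end{equation}

For $s<t$, let $Z^{\mathrm c}_s(x)$ and $Z^{\mathrm d}_s(x)$ be the continuous and
the purely discontinuous part of the martingale
$\int_0^s\!\int p_{u'}(x-y)\,\bar M(ds',dy)$. For $s\le t-\eps$ these are
stochastic integrals in the Hilbert space
$\{h:\int|\hat h|^2e^{\eps\psi}dz<\infty\}$. The operator $D$ maps this space
continuously into the bounded continuous functions, since $g_{2\eta}(\eps)<\infty$.
So we may take versions that are c\`adl\`ag in $s$ for the supremum norm, and the
same applies to the similar integrals below. By \eqref{prune},
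\begin{equation}\label{dec}
e^{B(s)}X_s*p_u=\mu*p_t+Z^{\mathrm c}_s+Z^{\mathrm d}_s,\qquad s<t\wedge T .
\end{equation}

\subsection{The jump part}

\begin{lemma}[Second moment]\label{L.Y}
Put $Y_s:=\one_{\{s<T\}}X_s*p_{u/2}$. Then $\sup_{s<t}\E\|Y_s\|_2^2<\infty$.
\end{lemma}

\begin{proof}
Apply \eqref{prune} to $p_{u/2}(x-\cdot)$, use the It\^o isometry and integrate over $x$:
\[
\E\|Y_s\|_2^2\le Cg(t)+C\int_0^tg(u')\Bigl(c+\int\one_{\mathcal B^{\mathrm c}}(u',r)\,r^2\nu(dr)\Bigr)du' .
\]
If $c>0$, then $\Gamma(1)<\infty$. For small pairs,
$r^2g(u')\le C\sigma(r)(u')^{-1/2}$ by \eqref{small} and Lemma~\ref{L.scal}(a).
So the right-hand side is finite.
\end{proof}

\begin{proposition}[Regularity of $Z^{\mathrm d}$]\label{P.d}
Almost surely, $\sup_{s<t}\|DZ^{\mathrm d}_s\|_\infty<\infty$, and
$DZ^{\mathrm d}_s$ converges uniformly on $\R^d$ as $s\uparrow t$.
\end{proposition}

\begin{proof}
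Call a small pair \emph{light} if $g(u/16)\le\gamma^{-16}$, and \emph{heavy}
otherwise. We treat the two kinds separately.

\emph{Step 1: light jumps.} Let $I_n:=(2^{-n-1},2^{-n}]\cap(0,t]$, $w:=2^{-n-4}$
and $G:=g(w)$. For light pairs with $u\in I_n$ we have $u/16\le w\le u/8$, hence
$G\le g(u/16)$ and $\gamma\le G^{-1/16}$. Their total contribution to
$DZ^{\mathrm d}$ is $p_w*W$, where
\[
W(x):=\int\one_{\{u\in I_n,\ (u,r)\text{ light},\ s\le T\}}\,e^{B(s)}\,r f_{u-w}(x-y)\,\tilde N(ds,dy,dr).
\]
By \eqref{small} and \eqref{fub},
\[
\int_{I_n}du\int_{\text{light}}\nu(dr)\,r^2g_{2\eta}(u/2)
\le\frac CG\int_{I_n}\frac{du}u\int\sigma\,d\nu\le\frac CG .
\]
By \eqref{f}, the predictable quadratic variation satisfies
\[
\la W(x)\ra\le C\int_{I_n}du\int_{\text{light}}\nu(dr)\,r^2\,(Y_s*f^2_{u/2-w})(x).
\]
The inequalities of Minkowski and Young, with Lemma~\ref{L.Y}, give
$\int\E\la W(x)\ra^2dx\le CG^{-2}$. Further,
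$r^4\|f_{u-w}\|_4^4\le C\gamma\,r^2g_{2\eta}(u/2)$, so that
$\int\E\sum|\Delta W(x)|^4dx\le CG^{-17/16}$. The Burkholder--Rosenthal inequality
$\E W^4\le C(\E\la W\ra^2+\E\sum|\Delta W|^4)$ and Jensen's inequality now yield
\[
\E\|p_w*W\|_\infty^4\le G\,\E\|W\|_4^4\le CG^{-1/16}\le C2^{-n/32}.
\]
By Doob's inequality, the same bound holds with a supremum over the upper limit of
the time integral inside the expectation. Summing over $n$ settles the light jumps.

\emph{Step 2: the compensator of the heavy jumps.} Let $\mathcal H_j$ be the set of
heavy pairs with $2^{-j-1}<\gamma\le2^{-j}$. By \eqref{fub}, \eqref{small} and \eqref{f},
\begin{equation}\label{Hj}
\int_{\mathcal H_j}du\,\nu(dr)\le C2^j,\qquad
r^2\|f_{u/2}\|_2^2\le C2^{-16j}\quad\text{on }\mathcal H_j .
\end{equation}
Only finitely many $\mathcal H_j$ meet $\{u\ge\eps\}$. So for $s<t$ the heavy part
of $DZ^{\mathrm d}_s$ is a finite sum minus its compensator. For $s<T$ we have
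$\|X_s*f_u\|_\infty\le\|Y_s\|_2\|f_{u/2}\|_2$. Hence the expected total variation
of this compensator, in the supremum norm, is at most $C\sum_j2^j2^{-8j}<\infty$.

\emph{Step 3: heavy jumps do not overlap.} To a jump $(s,y,r)$ with
$(u,r)\in\mathcal H_j$ and $s\le T$ attach the bump $\zeta:=rf_u(\cdot-y)$. By
\eqref{Hj} each class $j$ contains finitely many bumps, and almost surely at most
$4^j$ for large $j$. It remains to prove that
\begin{equation}\label{goal}
\sum_j\Bigl\|\sum_{\zeta\text{ of class }j}|\zeta|\Bigr\|_\infty<\infty\qquad\text{a.s.}
\end{equation}
Put $\Sigma_j:=\sum g(2\sigma(r'))\|\zeta\zeta'\|_2^2$, where the sum runs over the
pairs of bumps of class $j$ with times $s<s'$.

Condition on $\mathcal F_s$ at the time $s$ of the first bump of a pair. By the
strong Markov property and Lemma~\ref{L.mart}, the conditional expectation of
$\sum_{s'>s}g(2\sigma(r'))\zeta'(x)^2$ is at most
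\[
C\int_{\mathcal H_j\cap\{u'<u\}}du'\,\nu(dr')\,g(2\sigma(r'))\,r'^2\,
(X_s*\pi_{u-u'}*f_{u'}^2)(x)\le (X_s*p_{u/2}*\kappa_s)(x).
\]
Here $\kappa_s$ is a deterministic measure of mass at most $C2^j$. Indeed,
$\pi_{u-u'}*f_{u'}^2\le p_{u/2}*\pi_{(u-u')/2}*f_{u'/2}^2$ by \eqref{f}, and
$g(2\sigma(r'))r'^2\|f_{u'/2}\|_2^2\le4$ by \eqref{small}. Also by \eqref{small},
$X_s*p_{u/2}\le X_{s-}*p_{u/2}+1$. We can therefore compensate the first jump as
well. Using \eqref{Hj}, the Cauchy--Schwarz inequality and Lemma~\ref{L.Y}, we get
\[
\E\Sigma_j\le\int_{\mathcal H_j}du\,\nu(dr)\,r^2\,
\E\!\int(Y_s*f_{u/2}^2)(x)\,\bigl((Y_s+1)*\kappa_s\bigr)(x)\,dx\le C2^{-14j}.
\]
So almost surely $\Sigma_j\le2^{-13j}$ for large $j$.

Next we pass to the supremum norm. For a pair as above let $\lambda:=1/\sigma(r')$.
Then $V_0(\lambda)\le e^2g(2\sigma(r'))$ and $u\lambda\ge u'\lambda\ge2^j$. If
$\psi(z+z')>\lambda$, then $u\psi(z)+u'\psi(z')\ge2^{j-1}$ by \eqref{sub}. Fourier
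inversion and \eqref{small} give, for large $j$,
\begin{align*}
\|\zeta\zeta'\|_\infty&\le V_0(\lambda)^{1/2}\|\zeta\zeta'\|_2
+\iint_{\psi(z+z')>\lambda}|\hat\zeta(z)|\,|\hat\zeta'(z')|\,dz\,dz'\\
&\le e\,\Sigma_j^{1/2}+e^{-2^{j-2}}\,rg_\eta(u/2)\,r'g_\eta(u'/2)\le2^{-6j}.
\end{align*}
Thus at any point at most one bump of class $j$ exceeds $2^{-3j}$ in modulus. Each
bump is bounded by $C2^{-j/2}$, by \eqref{small}. Hence the $j$th term in
\eqref{goal} is eventually at most $C2^{-j/2}+4^j2^{-3j}$.
\end{proof}

\subsection{The continuous part}

Let $c>0$. Then $g(u)\le\Gamma(1)/u$ for $u\le1$. For $K\ge1$ put
\[
\tau_K:=t\wedge T\wedge\inf\{s<t:\|X_s*p_u\|_\infty+|X_s|>K\}.
\]

\begin{lemma}[One block of ages]\label{L.block}
Let $\ell=\delta_0$ or $\ell=\ell_R$. Let $v\le e^{-2}$ and $q:=\log(1/v)$, and let
$I\subseteq[v^2,t]$ be an interval with $\int_I\|\ell*p_u\|_\infty du\le2\Gamma(v)$. Put
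\[
W(x):=\int_0^{\tau_K}\!\!\int\one_I(u)\,e^{B(s)}(\ell*p_u)(x-y)\,M^{\mathrm c}(ds,dy).
\]
Then $(\E\|W\|_\infty^q)^{1/q}\le C\sqrt{Kq\Gamma(v)}$, with $C$ independent of
$K,\ell,v,I$.
\end{lemma}

\begin{proof}
Let $|\ell|$ denote the total variation measure of $\ell$. We have
\[
\la W(x)\ra\le C\int_I\one_{\{s<\tau_K\}}\|\ell*p_u\|_\infty\,(|\ell|*X_s*p_u)(x)\,du .
\]
Both the supremum and the integral over $x$ of this bound are at most $CK\Gamma(v)$.
For continuous martingales, $\E|W|^q\le(Cq)^{q/2}\E\la W\ra^{q/2}$ for all $q\ge2$
\cite{Dav}. Hence $(\E\|W\|_q^q)^{1/q}\le C\sqrt{Kq\Gamma(v)}$. In the same way,
$(\E|\hat W(z)|^q)^{1/q}\le C\sqrt{Kq}\,e^{-v^2\psi(z)}$.

Put $w:=v^5$. The function $e^{-w\psi}$ is the Fourier transform of a probability
density bounded by $g(w)$, and $1-e^{-w\psi}\le w\psi$. Therefore
\[
\|W\|_\infty\le g(w)^{1/q}\|W\|_q+w\int\psi\,|\hat W|\,dz .
\]
Finally, $g(w)^{1/q}\le C$ and
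$w\int\psi e^{-v^2\psi}dz\le wv^{-2}g(v^2/2)\le Cv\le C\sqrt{\Gamma(v)}$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{T}\textup{(a)}]
Suppose first that $c>0$. Apply Lemma~\ref{L.block} with $\ell=\delta_0$ to the
blocks $(v_{i+1},v_i]\cap(0,t]$, where $v_0=e^{-2}$. By Doob's inequality and
Lemma~\ref{L.Phi}(a), $Z^{\mathrm c}_{s\wedge\tau_K}$ converges uniformly as
$s\uparrow t$. Its limit satisfies $\E\|Z^{\mathrm c}_{\tau_K}\|_\infty\le C\sqrt K$.
On $\{\tau_K<t,\ T=\infty\}$, right continuity and \eqref{dec} give
\[
K\le C\Bigl(1+\sup_{s\le t}|X_s|+\sup_{s<t}\|Z^{\mathrm d}_s\|_\infty
+\|Z^{\mathrm c}_{\tau_K}\|_\infty\Bigr).
\]
By Proposition~\ref{P.d}, the probability of this event tends to zero as
$K\to\infty$. So almost surely on $\{T=\infty\}$ we have $\tau_K=t$ for some $K$.

If $\eta>0$, take a large $R=2^k$ and $v=v(R)$. Apply Lemma~\ref{L.block} with
$\ell=\ell_R$ to the blocks $(v_{i+1},v_i]$ and to $(v,t]$, which is allowed by
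Lemma~\ref{L.Phi}(b). With $q=\log(1/v)$ we obtain
\[
\bigl(\E\|\ell_R*Z^{\mathrm c}_{\tau_K}\|_\infty^q\bigr)^{1/q}
\le C\sqrt K\,\Phi(v)\le C\sqrt KR^{-\eta}.
\]
By Markov's inequality, $\|\ell_R*Z^{\mathrm c}_{\tau_K}\|_\infty$ exceeds $e$ times
this bound with probability at most $v(R)$. Now $v(R)\le CR^{-4\eta}$, because
$\Phi(v)\ge C^{-1}v^{1/4}$. By \eqref{sub}, this also forces $\eta\le1/2$. The
Borel--Cantelli lemma and the second fact stated with \eqref{jack} give
$\|Z^{\mathrm c}_{\tau_K}\|_{\eta,\R^d}<\infty$ almost surely.

Now let $c\ge0$, and let $s\uparrow t$ in \eqref{dec} on $\{T=\infty\}$. The
left-hand side converges weakly to $e^{B(t)}X_t$, and the right-hand side converges
uniformly. So $X_t$ has a bounded continuous density. Each of the operators $D$
maps $\mu*p_t+\lim_s Z^{\mathrm d}_s$ to a bounded continuous function. Hence this
part of the density has finite $\|\cdot\|_{\eta,\R^d}$-norm too.
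\end{proof}

\section{Necessity of the jump condition: Proof of Theorem~\ref{T}(b), (c)}\label{S.J}

In this section and the next, $U$ is an open ball or $\R^d$, and we suppose that
\begin{equation}\label{R}
\Pp\bigl(\|X_t\|_{\eta,U}<\infty,\ X_t(U)>0\bigr)>0 .
\end{equation}

\begin{proposition}[Gaussian condition]\label{P.G}
If \eqref{R} holds, then so does \G.
\end{proposition}

\begin{proposition}[Jump condition]\label{P.J}
Assume \eqref{R} and \G. If $U=\R^d$ or one of \textup{(L1)--(L3)} holds, then \J{} holds.
\end{proposition}

These two propositions give Theorem~\ref{T}(b), with $U=\R^d$. They give
Theorem~\ref{T}(c) when applied to all balls with rational centre and radius. We
prove Proposition~\ref{P.J} here and Proposition~\ref{P.G} in Section~\ref{S.G}.

Choose $K,\kappa>0$ and an open ball $U'$ with closure in $U$ such that
\begin{equation}\label{Om}
\Pp\bigl(\Omega_K\cap\{X_t(U')>\kappa\}\bigr)>0,\qquad\text{where }
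\Omega_K:=\{\|X_t\|_{\eta,U}\le K\}.
\end{equation}
Put $F(u,m):=\Pp_m(\|X_u\|_{\eta,U}\le K)$. The c\`adl\`ag martingale
$\Pi_s:=\Pp(\Omega_K\mid\mathcal F_s)$ equals $F(u,X_s)$ almost surely at each
stopping time $s<t$. Since $X_t=X_{t-}$ almost surely,
\begin{equation}\label{Pi}
\lim_{s\uparrow t}\Pi_s=1\qquad\text{a.s. on }\Omega_K .
\end{equation}

Call a pair $(u,r)$ \emph{visible} if
\[
F(u,m)+F(u,m+r\delta_y)\le3/2\qquad\text{for all }m\in\Mf,\ y\in U'.
\]

\begin{lemma}[Few visible jumps]\label{L.few}
If $A$ is a Borel set of visible pairs, then $A\cap\{u\le\eps\}$ has finite
$du\,\nu(dr)$-measure for some $\eps>0$.
\end{lemma}

\begin{proof}
Otherwise, after passing to a subset, $A$ has infinite measure while each
$A\cap\{u>\eps\}$ has finite measure. Count the jumps with $y\in U'$ and
$(u,r)\in A$. The compensator of this counting process is continuous and finite
before $t$. It tends to infinity at $t$ on the event in \eqref{Om}, because
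$\liminf_{s\uparrow t}X_s(U')\ge X_t(U')$. The counting process is a time-changed
Poisson process, so on this event the counted jumps accumulate at $t$.

The predictable processes $\Pi_{s-}$ and $F(u,X_{s-})$ agree for almost all $s$.
By the form of the compensator of $N$, they agree at all jump times. Hence
$\Pi_{s-}+\Pi_s\le3/2$ at each counted jump. This contradicts \eqref{Pi}.
\end{proof}

We say that we are in the \emph{direct case} if $U=\R^d$ or $\xi$ is symmetric. Put
\[
\Theta(b):=\int(1\wedge r^2b^2)\,\nu(dr).
\]

\begin{lemma}[A criterion for visibility]\label{L.vis}
There are $K'\ge2$ and $\eps\in(0,1)$ with the following property. A pair
$(u,r)\in(0,\eps]^2$ is visible if there are $\lambda\ge1$ and a finite
$b\le V_\eta(\lambda)$ with
\begin{equation}\label{vis}
rb\,e^{-27\lambda u}\ge K',\qquad u\Theta(b)\le1,\qquad c\,rub^2\le\eps,
\end{equation}
and if, outside the direct case, also $e^{-18\lambda u}\ge u^{1/2}$.
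\end{lemma}

\begin{proof}
\emph{Step 1: a test function.} Let $A:=\{\psi\le\lambda\}\cap\{|z|\le n\}$, and let
$z_0$ be a point of $A$ of maximal modulus. For large $n$ we have
$(1+|z_0|)^\eta|A|\ge b/2$. The function
$H_0(x):=|A|^{-1}\bigl|\int_Ae^{iz\cdot x}dz\bigr|^2$ is an even probability density
with $H_0(0)=|A|$. Its Fourier transform is nonnegative and supported in $A+A$.

If $|z_0|\le2$, put $H_1:=H_0$. Otherwise put $R:=|z_0|/2$ and
$H_1:=R^\eta\,\ell_R*\bigl(H_0(x)\cos(z_0\cdot x)\bigr)$. In the latter case
$\hat\ell_R$ equals one at one of the two points $z_0\pm w$, for every $w$. So
\[
H_1(0)=R^\eta\int\hat\ell_R(z_0+w)\hat H_0(w)\,dw\ge R^\eta|A|/2 .
\]
In both cases let $H:=bH_1/H_1(0)$. Then $H$ is even, $\hat H$ is nonnegative and
supported in $\{\psi\le9\lambda\}$, and $|H|\le H(0)=b$. By \eqref{jack},
$|\int Hh\,dx|\le C\|h\|_{\eta,\R^d}$ for all $h$.

If $U=\R^d$, let $\phi\equiv1$. Otherwise fix an even $\phi\in C_c^\infty$ with
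$0\le\phi\le1=\phi(0)$, $\hat\phi\ge0$ and
$\overline{U'}+\operatorname{supp}\phi\subset U$. Put $f:=\phi\cdot(H*\pi_u)$. Then
$|f|\le b$, and
\begin{equation}\label{dual}
|\la m,f(\cdot-y)\ra|\le C\|m\|_{\eta,U},\qquad m\in\Mf,\ y\in U'.
\end{equation}
With an independent copy $\xi'$ of $\xi$, we claim that for small $\eps$
\begin{equation}\label{peak}
S_uf(0)=\E\,\phi(\xi_u)H(\xi_u-\xi_u')\ge\tfrac12\,b\,e^{-27\lambda u}.
\end{equation}
First, $\E H(\xi_u-\xi'_u)=\int\hat He^{-2u\psi}dz\ge be^{-18\lambda u}$. This proves
\eqref{peak} if $U=\R^d$. It also proves it outside the direct case, since
$\E(1-\phi(\xi_u))\le Cu$. If $\xi$ is symmetric and $U$ is a ball, then \eqref{sub} gives
\[
S_uf(0)=\iint\hat\phi(w)\hat H(z)e^{-u\psi(z+w)-u\psi(z)}\,dw\,dz
\ge be^{-27\lambda u}\,\E\phi(\xi_{2u}),
\]
and \eqref{peak} follows again.

\emph{Step 2: the descendants of the jump.} Let $X'$ be the superprocess started
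from $r\delta_y$. Apply \eqref{prune} to $X'$ and $f(\cdot-y)$, with time horizon
$u$, declaring the jumps of size above $1/b$ to be big. (Note that $b\ge1$.) By
\eqref{vis}, $|B|\le u(\Theta(b)+C)\le C$. The probability of a big jump is at most
$Cru\Theta(b)\le C\eps$. The stochastic integral has variance at most
$Cru(cb^2+\Theta(b))\le C\eps$. By \eqref{peak} and Chebyshev's inequality, for
small $\eps$,
\[
\Pp\bigl(\la X'_u,f(\cdot-y)\ra\ge C^{-1}(K'/2-1)\bigr)\ge1/2 .
\]
Let $X''$ be an independent superprocess started from $m$, so that $X'+X''$ is a
superprocess started from $m+r\delta_y$. Take $K'$ large. By \eqref{dual}, on the
last event $X''_u$ and $X'_u+X''_u$ cannot both have norm at most $K$. Hence
$(u,r)$ is visible.
\end{proof}

Fix $p'\ge1$. Put $\bar V(\lambda):=V_\eta(\lambda)$ in the direct case and
$\bar V(\lambda):=V_\eta(\lambda)\wedge\lambda^{p'}$ otherwise. Define
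\[
I(w):=\int\log(1+r^2w^2)\,\nu(dr),\qquad
\rho(r):=\sup\frac{\log(1+r^2w^2)}{\lambda+I(w)},
\]
where the supremum is over $\lambda\ge\lambda_0$ and finite $w\in(0,\bar V(\lambda)]$.

\begin{lemma}[Many visible jumps]\label{L.many}
There are $\lambda_0\ge1$ and $\delta>0$ such that every $(u,r)\in(0,\eps]^2$ with
$u<\delta\rho(r)$ is visible.
\end{lemma}

\begin{proof}
Let $\lambda,w$ be as in the supremum, and put $L:=(K')^8$. Suppose first that
$rw\ge L$ and $u\le\delta_1\log(1+r^2w^2)/(\lambda+I(w))$, with a small constant
$\delta_1$. Then $\lambda u\le3\delta_1\log(rw)$. We check the conditions of
Lemma~\ref{L.vis} for $b:=(rw)^{1/4}/r\le w$.

First, $rbe^{-27\lambda u}\ge(rw)^{1/4-81\delta_1}\ge(rw)^{1/8}\ge K'$. Second, by
concavity of the logarithm,
\[
I(w)\ge\Theta(b)\log(1+w^2/b^2)\ge\tfrac34\,\Theta(b)\log(1+r^2w^2),
\]
so $u\Theta(b)\le\frac43\delta_1\le1$. Third, $rub^2=u(rw)^{1/2}/r\le w/\lambda$. So
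$c\,rub^2\le\eps$ if $\lambda_0$ is large, by Lemma~\ref{L.Phi}(c). Finally, outside
the direct case $\lambda u\le3\delta_1p'\log\lambda$. For small $\delta_1$ this gives
$e^{-18\lambda u}\ge\lambda^{-1/4}\ge u^{1/2}$. Thus $(u,r)$ is visible.

If $rw<L$, let $n:=\lceil L/(rw)\rceil$. Then $nw\le\bar V(n^2\lambda)$ and
$I(nw)\le n^2I(w)$. By the first part, applied to $(n^2\lambda,nw)$, the pair is
visible whenever $u\le\delta_1n^{-2}/(\lambda+I(w))$. Since
$n^{-2}\ge\log(1+r^2w^2)/(4L^2)$, we can take $\delta:=\delta_1/(4L^2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.J}]
We may assume that $\nu$ is infinite, since \J{} is trivial otherwise. The function
$\rho$ is nondecreasing. By Lemmas~\ref{L.few} and~\ref{L.many}, $1\wedge\rho$ is
$\nu$-integrable near zero. Hence $\rho(0+)=0$, and
$\int_{(0,\eps_1]}\rho\,d\nu\le1/4$ for some $\eps_1>0$. Split the integral $I(w)$ at
$\eps_1$. For all $\lambda,w$ as in the definition of $\rho$, we get
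\[
I(w)\le\tfrac14\bigl(\lambda+I(w)\bigr)+C\log(2+w).
\]
Since $\nu$ is infinite, $I(w)/\log w\to\infty$ as $w\to\infty$. Therefore
\begin{equation}\label{I}
I(w)\le C\lambda\qquad\text{for all such }\lambda,w .
\end{equation}

For a suitable $p'$ we have $\bar V(\lambda)=V_\eta(\lambda)$ for all $\lambda$ above
some $\lambda_1\ge\lambda_0$. In the direct case this is the definition. Under (L2)
it follows from $V_\eta(\lambda)\le eg_\eta(1/\lambda)\le e\lambda^p$, and for $c>0$
from Lemma~\ref{L.Phi}(c). If $\bar\nu(r)\ge r^{-1/p}$ for small $r$, then
$I(w)\ge w^{1/p}\log2$ for large $w$. So \eqref{I} gives
$\bar V(\lambda)\le C\lambda^p$, and any $p'>p\vee1$ will do.

By \eqref{I} and the definition of $\rho$, we now have
$r^2V_\eta(\lambda)^2\le e^{C\lambda\rho(r)}-1$ for $\lambda\ge\lambda_1$. Thus, by \eqref{fub},
\[
rg_\eta(u)\le rV_\eta(\lambda_1)+\int_0^\infty\bigl(e^{Cx\rho(r)/u}-1\bigr)^{1/2}e^{-x}dx .
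\]
This is at most one if $r$ is small and $u/\rho(r)$ exceeds a large constant. Hence
$\sigma(r)\le C\rho(r)$ for small $r$, and \J{} follows from \eqref{fub}.
\end{proof}

\section{Necessity of the Gaussian condition: Proof of Proposition~\ref{P.G}}\label{S.G}

Let $c>0$. We may assume that $U$ is a ball, and we keep \eqref{Om} and \eqref{Pi}.
Fix $\phi\in C_c^\infty(U)$ with $0\le\phi\le1$ and $\phi=1$ on a neighbourhood of
$\overline{U'}$.

\begin{lemma}[Finiteness of $\Gamma$]
We have $\Gamma(1)<\infty$.
\end{lemma}

\begin{proof}
Let $f_1,f_2$ be the real and imaginary parts of $\phi(x)e^{iz\cdot x}$, and let
$v\le1/\psi(z)$. The error terms below are meant in probability as $v\downarrow0$,
uniformly in such $z$.

Consider the integral with respect to $M$, over a time interval of length at most
$v$, of an integrand bounded by a fixed constant. In $L^1(\Pp)$, the jumps of size
at most $\eps$ contribute at most $C(v\int_0^\eps r^2\nu(dr))^{1/2}$, and the others
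at most $Cv\int_\eps^\infty r\,\nu(dr)$. So the discontinuous part is $o(\sqrt v)$,
and the whole integral is $O(\sqrt v)$, in $L^1(\Pp)$. By \eqref{green},
\[
\la X_t,f_k\ra=\E\bigl[\la X_t,f_k\ra\mid\mathcal F_{t-v}\bigr]+W_k+o(\sqrt v),
\]
where $W_k$ is the terminal value of a continuous martingale with
\[
\la W_k\ra=2c\int_{t-v}^te^{2au}\la X_s,(S_uf_k)^2\ra\,ds=vA_k+o(v),\qquad
vA_k:=\E\bigl[\la W_k\ra\mid\mathcal F_{t-v}\bigr].
\]
Here $A_k\le C|X_{t-v}|$. Writing this martingale as a time-changed Brownian motion,
we get $W_k=\sqrt{vA_k}\,\mathcal N_k+o(\sqrt v)$. The variable $\mathcal N_k$ is
standard normal and independent of $\mathcal F_{t-v}$.

For $u\le v$ we have $(S_uf_1)^2+(S_uf_2)^2=e^{-2u\psi(z)}\phi^2+o(1)$ uniformly on
$\R^d$. Hence $A_1+A_2\ge2ce^{-2}\la X_t,\phi^2\ra-o(1)$. So on the event in
\eqref{Om}, outside a set of probability $o(1)$, one of the $A_k$ exceeds $c\kappa/8$.
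Since the normal density is bounded, there are $v_0,\delta>0$ such that
\[
\Pp\Bigl(\Omega_K,\ |\widehat{\phi X_t}(z)|^2\ge\delta\bigl(v_0\wedge1/\psi(z)\bigr)\Bigr)\ge\delta
\qquad\text{for all }z .
\]
On $\Omega_K$ we have $\|\phi X_t\|_2\le C$. By Plancherel's identity,
$\int(v_0\wedge1/\psi)\,dz<\infty$. This is equivalent to $\Gamma(1)<\infty$.
\end{proof}

\begin{lemma}[Boundedness before time $t$]\label{L.bdd}
There is a constant $K_1$ such that, almost surely on $\Omega_K$, we have
$\sup_UX_s*p_u\le K_1$ for all $s$ sufficiently close to $t$.
\end{lemma}

\begin{proof}
Let $f\in C_c(U)$ be a probability density, $m\in\Mf$, $u\le1$ and $A:=\la m,S_uf\ra$.
Apply \eqref{prune} under $\Pp_m$, with $\mathcal B=\{r>1\}$. Since $S_wf\le g(w)$,
the stochastic integral has variance at most $C\Gamma(1)A$. A big jump occurs with
probability at most $Cu|m|$. Chebyshev's inequality gives
\[
F(u,m)\le\Pp_m(\la X_u,f\ra\le K)\le Cu|m|+C/A .
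\]
The supremum of $A$ over $f$ is $\sup_Um*p_u$. Take $m=X_s$ for rational $s$, and use
\eqref{Pi} and right continuity.
\end{proof}

From now on $\mathcal B=\{r>1\}$. Put
\[
\tau:=T\wedge\inf\bigl\{s<t:\textstyle\sup_UX_s*p_u>K_1\text{ or }|X_s|>K_1\bigr\},
\qquad \Omega':=\Omega_K\cap\{\tau=\infty\}.
\]
Increase $K_1$ so that the event in \eqref{Om}, intersected with $\{|X_t|<K_1\}$,
still has positive probability. Let $\Omega'_{s_0}$ be defined as $\Omega'$, but with
the stopping rules applied only from time $s_0$ on. These events increase with $s_0$.
By Lemma~\ref{L.bdd}, their union almost surely contains the intersection just
mentioned. On this intersection, therefore,
$\Pp(\Omega'_{s_0}\mid\mathcal F_{s_0})\to1$ as $s_0\uparrow t$. Also
$(X_{s_0}*\pi_{t-s_0})(U')>\kappa$ there, for $s_0$ close to $t$.

By the Markov property, we can thus replace $(t,\mu)$ by a new pair, with $t<1$ as
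small as we wish, such that
\begin{equation}\label{red}
\Pp(\Omega')\ge0.9,\qquad \mu*p_t>\kappa_1\ \text{ on some ball }U_0\subseteq U'.
\end{equation}
Here $\kappa_1:=\kappa/|U'|$. In the rest of this section, the constants $C$ do not
depend on $t$, $\mu$ or $U_0$.

\begin{proof}[Proof of Proposition~\ref{P.G}]
We carry out one argument in two settings:
\begin{enumerate}
\item[(I)] $\ell=\delta_0$, and $v$ is small;
\item[(II)] $\Phi(1)<\infty$, $\ell=\ell_R$ with $R$ large, and $v=v(R)$.
\end{enumerate}
Put $k_u:=\ell*p_u$ and $\bar k_u:=|\ell|*p_u$, and write $k_u^x:=k_u(x-\cdot)$ and
$\bar k_u^x:=\bar k_u(x-\cdot)$. Uniformly in $R$, the measure $|\ell|$ has bounded
mass, and a bounded density outside any neighbourhood of the origin. Hence
$\la X_s,\bar k_u^x\ra\le C$ for $x\in U'$ and $s<\tau\wedge t$. Consequently
\begin{equation}\label{qv}
\la X_s,(k^x_u)^2\ra\le C\|k_u\|_\infty,\qquad
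\la X_s,(\bar k_u^x)^2\ra\le Cg(u).
\end{equation}

\emph{Step 1: a drift.} Let $\mathcal D:=\{u:g(u)\le8g(4u)\}$. Off $\mathcal D$ we have
$g(u)\le\frac87(g(u)-g(4u))$, and $\int_0^w(g(u)-g(4u))\,du\le\frac34\Gamma(w)$. So
$\int_0^w\one_{\mathcal D}\,g\,du\ge\Gamma(w)/7$ for all $w$. By Lemma~\ref{L.Phi}(b),
\begin{equation}\label{doub}
\|k_u\|_\infty\le g(u)\le C\|k_u\|_2^2,\qquad u\in\mathcal D\cap(0,v].
\end{equation}
Let $v_i,L_i$ be as in Lemma~\ref{L.Phi}(a), and put
$\mathcal D_i:=\mathcal D\cap(v_{i+1},v_i]$ and $h_i:=\int_{\mathcal D_i}g\,du$. Then
$h_i\le\Gamma(v_i)\le7\sum_{j\ge i}h_j$. Since $L_i$ grows geometrically, it follows that
$\sum_i\sqrt{L_ih_i}\asymp\Phi(v)$.

Fix $n$. Put $\theta(u):=\delta\sqrt{L_i/h_i}$ for $u\in\mathcal D_i$ if $i\le n$ and
$h_i>0$, and $\theta(u):=0$ otherwise. Then
\begin{equation}\label{theta}
\Lambda:=\int\theta g\,du=\delta\sum_{i\le n}\sqrt{L_ih_i},\qquad
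\int_u^t\theta^2g\,du'\le2\delta^2\log(1/u).
\end{equation}
We take $n$ so large that $\Lambda>0$. All estimates below are uniform in $n$.

\emph{Step 2: a change of measure.} For $x\in U_0$ let
\[
\mathcal L^x_s:=\int_0^{s\wedge\tau}\!\!\int\theta(u')\,k^x_{u'}(y)\,M^{\mathrm c}(ds',dy),
\qquad \mathcal E^x:=\exp\bigl(\mathcal L^x-\tfrac12\la\mathcal L^x\ra\bigr),
\]
in jointly measurable versions. By \eqref{qv} and \eqref{theta}, we can fix
$\delta\in(0,1)$ such that $\la\mathcal L^x\ra_s\le\frac1{16}\log(1/u)$. Let
$\tau_x:=\inf\{s<t:\mathcal E^x_s\ge u^{-1/8}\}$. The stopped exponential is bounded,
so $\Q^x:=\mathcal E^x_{\tau_x\wedge t}\,\Pp$ is a probability measure. At
$s=\tau_x<\infty$ we have $u\le v$ and
\[
\mathcal E^x_s=u^{1/8}(\mathcal E^x_s)^2
\le v^{1/16}\exp\bigl(2\mathcal L^x_s-2\la\mathcal L^x\ra_s\bigr).
\]
Hence $\Q^x(\tau_x<\infty)\le v^{1/16}$.

Let $\bar{\mathcal E}$ be the average of $\mathcal E^x_{\tau_x\wedge t}$ over $x\in U_0$.
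By the stochastic Fubini theorem, $\bar{\mathcal E}-1$ is an integral with respect to
$M^{\mathrm c}$ up to time $\tau\wedge t$. Its integrand is bounded by
$C|U_0|^{-1}\theta(u)u^{-1/8}$. Using $1\le Cu^{1/2}g(u)$, we get
\[
\E(\bar{\mathcal E}-1)^2\le C|U_0|^{-2}\int\theta^2u^{-1/4}du
\le C|U_0|^{-2}\sum_iL_iv_i^{1/4}\longrightarrow0\qquad\text{as }v\downarrow0 .
\]
By \eqref{red}, for small $v$ the points $x\in U_0$ with
\begin{equation}\label{good}
\Q^x(\Omega'_x)\ge0.7,\qquad\text{where }\Omega'_x:=\Omega'\cap\{\tau_x=\infty\},
\end{equation}
form a set of positive measure.

By Girsanov's theorem, under $\Q^x$ the measure $\bar M(ds,dy)$ is the sum of the drift
\[
2c\,\one_{\{s\le\tau\wedge\tau_x\}}\,e^{B(s)}\theta(u)k_u^x(y)\,X_s(dy)\,ds
\]
and a martingale measure with unchanged predictable quadratic variation.

\emph{Step 3: the mass near $x$.} For $u\in\mathcal D\cap(0,v]$, the function
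$f_u:=(k_u^x)^2/\|k_u\|_2^2$ is a probability density. By \eqref{doub},
$f_u\le C\bar k^x_u$, and hence $S_{s-s'}f_u\le C\bar k^x_{u'}$. On $\Omega'_x$,
formula \eqref{prune} reads
\[
e^{B(s)}\la X_s,f_u\ra=\int f_u\,(\mu*p_s)\,dy+W_u+\Delta_u .
\]
Here $W_u$ and $\Delta_u$ are the $\Q^x$-martingale part and the drift part of the
integral stopped at $\tau$.

As $v\downarrow0$, the densities $f_u$ concentrate at $x$, uniformly in $u$ and $x$. So
the first term is at least $3\kappa_1/4$ for small $v$. In setting (I), $\Delta_u\ge0$.
In setting (II), \eqref{qv} gives $|\Delta_u|\le C\Lambda\le C\Phi(v)\le\kappa_1/4$ for
small $v$. Again by \eqref{qv}, the $\Q^x$-expectation of $|W_u|$ is at most
$C\sqrt{\Gamma(t)}$. We choose $t$ in \eqref{red} such that this is at most $\kappa_1/40$.

Now integrate against $\theta(u)\|k_u\|_2^2\,du$, and use Markov's inequality and
\eqref{doub}. On $\Omega'_x$, outside an event of $\Q^x$-probability at most $0.1$,
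\begin{equation}\label{drift}
\int_0^te^{B(s)}\theta(u)\la X_s,(k_u^x)^2\ra\,ds
\ge\frac{\kappa_1}4\int\theta(u)\|k_u\|_2^2\,du\ge C^{-1}\Lambda .
\end{equation}

\emph{Step 4: conclusion.} By \eqref{prune}, \eqref{qv} and the stochastic Fubini
theorem, for almost every $x\in U_0$ we have, $\Pp$-almost surely on $\Omega'$,
\begin{equation}\label{pt}
e^{B(t)}(\ell*X_t)(x)=\mu*k_t(x)+\int_0^{t\wedge\tau}\!\!\int k^x_u(y)\,\bar M(ds,dy).
\end{equation}
In the same sense, the left-hand side is bounded in modulus by $C$ in setting (I). In
setting (II) it is bounded by $CR^{-\eta}$: apply \eqref{jack} to $\phi X_t$, and use the
rapid decay of $\varphi$ for $(1-\phi)X_t$.

Choose such a point $x$ which also satisfies \eqref{good}. Since $\Q^x\ll\Pp$, these
statements hold $\Q^x$-almost surely. On $\Omega'_x$, the drift part of the integral in
\eqref{pt} is $2c$ times the left-hand side of \eqref{drift}. By \eqref{qv}, its
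martingale part is at most $C(\int_0^t\|k_u\|_\infty du)^{1/2}$ in modulus, with
$\Q^x$-probability at least $0.9$. All these events intersect with positive probability.

In setting (I) we conclude that $\Lambda\le C(1+|\mu|g(t)+\sqrt{\Gamma(t)})$. Letting
$n\to\infty$ gives $\Phi(v)<\infty$, and so $\Phi(1)<\infty$. Setting (II) is therefore
available. There, by Lemma~\ref{L.Phi}(b), letting $n\to\infty$ gives
\[
\Phi(v)\le C\bigl(R^{-\eta}+|\mu|\,\Gamma(v)/t+\sqrt{\Gamma(v)}\bigr),\qquad v=v(R).
\]
By Lemma~\ref{L.Phi}(a), the last two terms are $o(\Phi(v))$. Hence
$\Phi(v(R))=O(R^{-\eta})$, which is \G.
\end{proof}

The proof of Theorem~\ref{T} is now complete.

\section{Peaks escaping to infinity: Proof of Proposition~\ref{P.ex}}\label{S.ex}

We construct a motion whose transition density has high peaks that move so fast that
they rarely lie in a given bounded set. Put
\[
h_1:=1/16,\qquad\lambda_k:=h_k^{-3/2},\qquad h_{k+1}:=e^{-\lambda_k/k},\qquad r_k:=h_k^{1/8}.
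\]
Let $\xi^{(k)}$ be independent compensated compound Poisson processes with rate
$\lambda_k$ and jumps uniform on $[0,2h_k]$. Their variances at time one are
$\frac43h_k^{1/2}$, so $\xi:=\sum_k\xi^{(k)}$ is a square integrable L\'evy process.
Take $c=0$, $\nu:=\sum_k\delta_{r_k}$ and $a:=\sum_kr_k$. The linear term then cancels
the compensator of the jumps, and \eqref{green} gives
\begin{equation}\label{shot}
X_t=\mu*\pi_t+\int\one_{\{s<t\}}\,r\,(\delta_y*\pi_u)\,N(ds,dy,dr).
\end{equation}

For $|z|\le h_{k+1}^{-1/4}$ we have
$\psi(z)\le2\sum_{j\le k}\lambda_j+Cz^2h_{k+1}^{1/2}\le C\lambda_k$. Hence
\[
r_{k+1}\,g(u)\ge C^{-1}\exp\bigl(\lambda_k/(8k)-C\lambda_ku\bigr).
\]
So for $\eta=0$ we have $\sigma(r_{k+1})\ge1/(Ck)$ for large $k$, and (J$_0$) fails.

Split $\pi_u$ according to the smallest $k$ for which $\xi^{(k)}$ has jumped by time $u$.
On the $k$th event, $\xi_u=\zeta^{(k)}_u-u\beta_k$, where
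$\zeta^{(k)}:=\sum_{j\ge k}\xi^{(j)}$ and $\beta_k:=\sum_{j<k}h_j^{-1/2}$. Condition on
everything except the size of the first jump of $\xi^{(k)}$. This shows that $\pi_u$ has
a density with
\[
p_u(x)\le\sum_kh_k^{-1}e^{-u\lambda_{k-1}}\,\Pp\bigl(|\zeta_u^{(k)}-u\beta_k-x|\le1\bigr)
\qquad\text{for almost all }x,
\]
where $\lambda_0:=0$. In particular, all $p_u$ are bounded, and hence continuous. The
exponential Chebyshev inequality with parameter $h_k^{-1/4}$ gives
$\Pp(|\zeta^{(k)}_u|>1)\le C\exp(-h_k^{-1/4})$ for $u\le t$. Therefore, for $L>0$,
\begin{equation}\label{loc}
\sup_{|x|<L}p_u(x-y)\le C+\sum_{k\ge2}h_k^{-1}\one_{\{|u\beta_k-y|\le L+2\}} .
\end{equation}

Call a jump $(s,y,r_j)$ \emph{exceptional} if $|u\beta_k-y|\le L+2$ for some
$k\ge j\vee2$. Since $\E X_s=e^{as}\mu*\pi_s$, the expected number of exceptional jumps
is at most
\[
C\sum_{k\ge2}k\int\mu(dy)\,\E\int_0^t\one_{\{|u\beta_k-y-\xi_s|\le L+2\}}\,ds
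\le C\Bigl(L+2+\E\sup_{s\le t}|\xi_s|\Bigr)\sum_{k\ge2}\frac k{\beta_k}<\infty .
\]
By \eqref{loc}, any other jump of size $r_j$, $j\ge2$, contributes at most
$Cr_j/h_{j-1}$ to the density on $(-L,L)$. The expected number of jumps of size $r_j$ is
bounded in $j$, and $\sum_jr_j/h_{j-1}<\infty$. So the series of continuous densities in
\eqref{shot} converges locally uniformly, almost surely. \qed

\end{document}
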